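# Spin-Charge Separation on a Curved Fermi Surface from a Power-Law Interaction in Arbitrary Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian is constructed for fermions with a spherical Fermi surface in $d\ge2$ dimensions. Its forward scattering amplitude has a power-law singularity instead of a $\delta$ function, and the Fermi sea is its exact ground state. The low-energy limit is obtained rigorously, with curvature included. The charge and spin continua have different velocities, and the electron Green function has a square-root branch cut. Averaging gives a translation and rotation invariant model with the same two continua and an electron linewidth proportional to the energy. For models of this type the singularity is shown to be the weakest possible, up to an arbitrarily small power.

---

Anderson proposed that singular forward scattering can separate spin from charge in more than one dimension [1]. On a line the effect is well established, and it turns the electron pole into a square-root branch cut [2]. Byczuk and Spałek [3] obtained the same cut in any dimension by patch bosonization [4]. They used the amplitude $\delta_{\mathbf S,\mathbf T}/\Lambda^{d-1}$ on flat patches of size $\Lambda\to0$, which is a $\delta$ function on the Fermi surface. They regarded a power-law amplitude as more natural, but left that case unsolved.

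Regular interactions do not give the effect [5]. Long-range density forces give anomalous exponents but a Fermi-liquid response [6]. Bosonization also yields Luttinger forms for $\delta$-coupled antipodal patches [7] and for specially designed retarded interactions [8]. The exact and rigorous Luttinger liquids known to us in $d>1$ have flat Fermi surfaces [9,10]. The obstacle is that a curved patch can be bosonized only for momenta $\Lambda^2/k_F\ll q\ll\Lambda$. A fixed $\Lambda$ violates the first inequality as $q\to0$, and the limit $\Lambda\to0$ violates the second.

In this letter we let the patch size depend on the momentum transfer within one fixed Hamiltonian. We prove that this Hamiltonian has the two collective branches and the Green function of Ref. [3], at arbitrary coupling. We then treat its Euclidean invariant version, and finally show that a weaker singularity restores the quasiparticle. Shrinking patches are borrowed from the sector method of constructive field theory [11]. The resolution of a patch into one-dimensional tubes, with umklapp terms, is taken from Refs. [9,10].

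We set $\hbar$, the mass and $k_F$ equal to one, so that $\xi_{\mathbf k}=(k^2-1)/2$. We work at infinite volume, in the Fock space of particles and holes (excitations) over the Fermi sea $|0\rangle$. The kinetic energy $H_0=\sum_\sigma\int d^dk\,\xi_{\mathbf k}:\!c^\dagger_\sigma(\mathbf k)c_\sigma(\mathbf k)\!:$ is nonnegative and vanishes only on $|0\rangle$. Below, the energy of a state refers to $H_0$. Positive constants $C,c$ depend only on $d$, the couplings and any indicated subscripts.

Divide momentum space into $2d$ open cones, in each of which one Cartesian component dominates. In the cone $k_1>\max_{i>1}|k_i|$ write $\mathbf k=(k_1,\boldsymbol\kappa)$; the other cones are treated alike. A cell $S$ of level $j$ is a dyadic cube of side $\Lambda_j=2^{-j^2}$ in $\boldsymbol\kappa$ space. Let $S'$ be the cell of level $j-1$ containing it, and let $u_S\in\{0,\dots,j-1\}$ be its first integer coordinate modulo $j$. We assign to $S$ a threshold and a window of momentum transfers,
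$$\lambda_S=2^{j+u_S}\Lambda_j^2,\qquad I_S=(\lambda_S,\lambda_{S'}].\tag{1}$$
For $j\ge7$ these satisfy
$$2^j\Lambda_j^2\le\lambda_S,\qquad 2^j\lambda_S\le\lambda_{S'}\le2^{6j}\Lambda_j^2\le2^{-j}\Lambda_j.\tag{2}$$

Let $\mathbf n_S$ be the point of the Fermi sphere above the center of $S$, and put $p=\mathbf n_S\cdot\mathbf k-1$. The box of $S$ is the set $\boldsymbol\kappa\in S$, $|p|\le\lambda_{S'}$. We call $S$ a patch if $j\ge j_0$ and its box lies in the cone. Then $n_{S,1}>d^{-1/2}$, and throughout the box
$$0\le\xi_{\mathbf k}-p=\tfrac12|\mathbf k-\mathbf n_S|^2\le C\Lambda_j^2\le\lambda_S/2,\tag{3}$$
where the last inequality fixes $j_0(d)\ge7$. Two distinct patches either are nested and have disjoint windows, or have disjoint boxes.

In each box we introduce the operators
$$c_{\mathbf a\sigma}(p)=(n_{S,1}\Lambda_j^{d-1})^{-1/2}\int_S d\boldsymbol\kappa\;e^{i\mathbf a\cdot\boldsymbol\kappa}c_\sigma(\mathbf k),\qquad \mathbf a\in\mathbf a_S+(2\pi/\Lambda_j)\mathbb Z^{d-1},$$
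with an arbitrary offset $\mathbf a_S$. They form a complete canonical set, $\{c_{\mathbf a\sigma}(p),c^\dagger_{\mathbf a'\sigma'}(p')\}=\delta_{\mathbf a\mathbf a'}\delta_{\sigma\sigma'}\delta(p-p')$. The index $\mathbf a$ labels tubes of width $\sim1/\Lambda_j$ parallel to $\mathbf n_S$. The charge and spin currents of a tube are
$$J_{\alpha\mathbf a}(q)=\sum_\sigma s_{\alpha\sigma}\int dp\;c^\dagger_{\mathbf a\sigma}(p-q)\,c_{\mathbf a\sigma}(p),\qquad s_{c\sigma}=1,\quad s_{s\sigma}=\sigma=\pm1,\tag{4}$$
with both $p$ and $p-q$ in the box. The model is
$$H=H_0+U,\qquad U=\sum_SU_S,\qquad U_S=\frac12\sum_{\alpha=c,s}g_\alpha\sum_{\mathbf a}\int_{I_S}dq\;J^\dagger_{\alpha\mathbf a}(q)J_{\alpha\mathbf a}(q).\tag{5}$$
Here $g_c,g_s\ge0$ are arbitrary, and we write $v_\alpha=1+g_\alpha$. The case $g_s=0$ has full spin rotation symmetry.

Reordering (5) gives a bounded one-body term and a two-body amplitude $\Gamma$. By Poisson summation over $\mathbf a$, each patch contributes an amplitude of order $\Lambda_j^{1-d}$, which conserves $p$ exactly and $\boldsymbol\kappa$ modulo $\Lambda_j$. Let $\theta$ be the diameter of the four momenta and $E$ the largest of their $|\xi|$. Level $j$ contributes only if $\theta\le C\Lambda_j$ and $E\le C2^{6j}\Lambda_j^2$. Summing over levels gives, for every $\epsilon>0$,
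$$|\Gamma|\le C_\epsilon\,\big(\theta+E^{1/2+\epsilon}\big)^{-(d-1)}.\tag{6}$$
The amplitude thus diverges only when all four momenta meet on the Fermi surface.

We first control $U$. By (3), a current with $q\in I_S$ lowers the energy by an amount between $q/2$ and $3q/2$. It therefore annihilates every state of energy below $q/2$, and every state with no excitation in its box. Let $U^\lambda$ be any part of $U$ containing only terms with $q\le\lambda$. We claim that on states with at most $m$ excitations
$$\|U^\lambda\Phi\|\le C_m\lambda\|\Phi\|.\tag{7}$$

To see this, split $J$ into parts that move a particle, move a hole, and annihilate a pair. The first two are second quantizations $d\Gamma(T_{\mathbf a})$ of one-body operators with $\sum_{\mathbf a}T_{\mathbf a}^\dagger T_{\mathbf a}\le1$ on the box. For these we use $\|d\Gamma(T)\Phi\|^2\le m\langle d\Gamma(T^\dagger T)\rangle$. In the third part $p$ runs over an interval of length at most $2q$. The Schwarz inequality in $p$ and the completeness of the tubes bound its contribution by a multiple of $\sup q$ times the number of pairs.

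Hence the terms of $U_S$ with $q\le\lambda$ have expectation at most $Cm\min(\lambda,\lambda_{S'})\langle N_S\rangle$, where $N_S$ counts the excitations in the box. Such terms exist only if $\lambda_S<\lambda$. Along any nested chain of these patches the minima sum to at most $3\lambda$, by (2). Therefore $0\le\langle U^\lambda\rangle\le Cm^2\lambda\|\Phi\|^2$. Since $U^\lambda$ is nonnegative and adds at most two excitations, (7) follows.

In particular, $H$ is symmetric and nonnegative on states with finitely many excitations and finite energy, and we take its Friedrichs extension. We have $H\ge H_0$ and $H|0\rangle=0$, so the Fermi sea is the unique ground state. Also, if $\Phi$ has at most $m$ excitations and energy at most $e$, then $U\Phi$ has norm at most $C_me\|\Phi\|$ and energy at most $3e$.

We now focus on a small energy scale $x$. A patch of level $j$ is called *tuned* to $x$ if $j\lambda_S\le x\le\lambda_{S'}/j$. Tuned patches are disjoint and belong to at most two levels, with $j\asymp\sqrt{\log(1/x)}$.

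They cover all but a fraction $O(j^{-1}\log j)$ of the Fermi surface. Indeed, the windows of the cells containing a given $\boldsymbol\kappa$ cover all small $x$. Apart from thin strips at the cone boundaries, tuning therefore fails only if $x$ is within a factor $j+1$ of the threshold of a level-$j$ cell containing $\boldsymbol\kappa$. The thresholds of consecutive levels are separated by a factor of at least $2^{3j}$, so this concerns one level only. There it selects $O(\log j)$ of the $j$ equally frequent values of $u_S$. From now on, $o(1)$ refers to $x\to0$ and is uniform in the patches and offsets.

Let $S$ be tuned, and let $\Phi\perp|0\rangle$ have at most $m$ excitations, all in its box, with energy at most $4x$. Put $P_S=\sum_\sigma\int_{\rm box}d^dk\;p:\!c_\sigma^\dagger c_\sigma\!:$ and $K_S=P_S+U_S$. Then
$$\|(H-K_S)\Phi\|\le C_m\,(x/j)\,\|\Phi\|.\tag{8}$$
There are four contributions to check:

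- The curvature term $H_0-P_S$ is at most $Cm\Lambda_j^2$, by (3).
- Patches disjoint from $S$ annihilate $\Phi$.
- Patches containing $S$ have $q>jx$, and also annihilate $\Phi$.
- Patches inside $S$ have $q\le x/j$, and are bounded by (7).

The vector in (8) is orthogonal to $|0\rangle$, and all its excitations lie over $S$. The errors from different tuned patches are therefore mutually orthogonal.

On these states and on $|0\rangle$, for $q,q'\le8x$ and small $x$, we have
$$[J_{\alpha\mathbf a}(q),J^\dagger_{\beta\mathbf a'}(q')]=2q\,\delta_{\alpha\beta}\delta_{\mathbf a\mathbf a'}\delta(q-q'),\qquad[J_{\alpha\mathbf a}(q),c^\dagger_{\mathbf a'\sigma}(p)]=s_{\alpha\sigma}\delta_{\mathbf a\mathbf a'}c^\dagger_{\mathbf a\sigma}(p-q).\tag{9}$$
The first commutator is a bilinear supported within $q+q'$ of the ends $p=\pm\lambda_{S'}$ of the box. There the modes are completely empty or completely full, whatever the curvature, and the full end gives the constant in (9). Currents with $q>8x$ annihilate the states considered. Thus $J^\dagger_{\alpha\mathbf a}(q)$, $q\in I_S$, raises $U_S$ by $g_\alpha q$. It raises $P_S$ by $q$, and $P_S$ commutes with $U_S$.

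We can now find the collective spectrum. The dynamic structure factor $D_\alpha(\mathbf Q,\omega)$ is the spectral measure of $H$ in the state
$$F=\sum_\sigma s_{\alpha\sigma}\int d^dQ'\,f(\mathbf Q')\int d^dk\;c^\dagger_\sigma(\mathbf k+\mathbf Q')c_\sigma(\mathbf k)|0\rangle.$$
Here $x=|\mathbf Q|\to0$, and $f\in L^2$ is supported within $o(x)$ of $\mathbf Q$. The pair wave function of $F$ is $f(\mathbf k-\mathbf k')$, and $\|F\|^2\asymp x\|f\|^2$.

Fix $\delta>0$. For each tuned patch with $\mathbf Q\cdot\mathbf n_S\ge\delta x$, expand $f$ in a Fourier series in $\boldsymbol\kappa-\boldsymbol\kappa'$. The coefficients $\beta_{\mathbf a}(q)$ define a one-boson state
$$F_S=\sum_{\mathbf a}\int dq\;\beta_{\mathbf a}(q)J^\dagger_{\alpha\mathbf a}(q)|0\rangle,$$
whose wave function in the box is $f$ plus copies shifted by multiples of $\Lambda_j$. Only values $q=\mathbf Q\cdot\mathbf n_S+o(x)$ occur, and these lie in $I_S$. By (3), (8) and (9), $F_S$ is an eigenvector of $H_0$ and of $H$, up to errors $o(x)\|F_S\|$. The respective eigenvalues are $\mathbf Q\cdot\mathbf n_S$ and $v_\alpha\mathbf Q\cdot\mathbf n_S$.

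The difference $F-\sum_SF_S$ consists of three kinds of pairs. The hole may lie over no tuned patch. It may lie within $2x$ of the edge of a cell, which includes the shifted copies. Or its patch may have $\mathbf Q\cdot\mathbf n_S<\delta x$. For each $\mathbf Q'$ and each direction, the hole ranges over a radial interval of length $O(x)$, and of length $O(\delta x)+o(x)$ in the last case. The three relative weights are thus $o(1)$, $O(x/\Lambda_j)=o(1)$ and $O(\delta)+o(1)$.

By (7), $H/x$ is bounded on all these pair states. Letting $x\to0$ and then $\delta\to0$, we obtain for nonreal $z$
$$\big\|(H/x-z)(v_\alpha H_0/x-z)^{-1}F-F\big\|=o(1)\|F\|.\tag{10}$$
Hence $H/x$ and $v_\alpha H_0/x$ have the same limiting spectral measure in $F$. In this state $H_0/x$ is asymptotically distributed as $\cos\vartheta$, with weight $\cos\vartheta$ on a hemisphere. The normalized structure factors therefore converge weakly:
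$$D_\alpha(\mathbf Q,\omega)\,d\omega\;\to\;(d-1)\,y\,(1-y^2)^{(d-3)/2}\,dy,\qquad y=\frac{\omega}{v_\alpha|\mathbf Q|}\in[0,1].\tag{11}$$
The entire charge continuum is scaled by $v_c$ and the entire spin continuum by $v_s$, as for the boson Hamiltonian of Ref. [3]. In a Landau liquid both continua end at the same velocity.

We turn to the electron. Let $\Psi=\int d^dk\,\varphi(\mathbf k)c_\sigma^\dagger(\mathbf k)|0\rangle$ be normalized, with $\xi_{\mathbf k}/x\to1$ uniformly on the support of $\varphi$. We assume that the weight of $\varphi$ outside the tuned boxes tends to zero. This holds, for example, for every fixed angular profile. Let $\Psi_S$ be the part of $\Psi$ in a tuned box. The vector $K_S^m\Psi_S$ has at most $2m+1$ excitations and $P_S\le2x$, so (8) and (9) apply to it.

When $U_S$ acts on a product of boson creation operators and one fermion operator, it either counts an existing boson or emits a new one from the fermion. Induction on $m$ gives
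$$U_S^m\,c^\dagger_{\mathbf a\sigma}(p)|0\rangle=\sum_\tau\int\prod_{B\in\tau}\Big[\frac{dq_B}{2}\,q_B^{|B|-1}\sum_\alpha s_{\alpha\sigma}g_\alpha^{|B|}J^\dagger_{\alpha\mathbf a}(q_B)\Big]\,c^\dagger_{\mathbf a\sigma}\Big(p-\sum_Bq_B\Big)|0\rangle.$$
Here $\tau$ runs over the partitions of $\{1,\dots,m\}$ into blocks $B$, and each $q_B\in I_S$.

Take the scalar product with $\Psi_S$ and commute the currents onto the bra, where they select the same tube. This yields the exact formula
$$\langle\Psi_S|P_S^lU_S^m|\Psi_S\rangle=\int_{\rm box}d^dk\,|\varphi|^2p^l\sum_\tau\int\prod_{B\in\tau}\Big[\frac{g_c^{|B|}+g_s^{|B|}}2\,q_B^{|B|-1}dq_B\Big]\,\Theta\Big(p-\sum_Bq_B\Big).\tag{12}$$
The function $\Theta(p)$ is the fraction of the cell that lies outside the sea at the given $p$. It equals $1$ for $p>0$ and $0$ for $p<-C\Lambda_j^2$.

In units of $x$, the window tends to $(0,\infty)$ and $\Theta$ tends to a step. The integrals become Dirichlet integrals, and (12) equals $x^{l+m}\|\Psi_S\|^2(\mu_m+o(1))$, with
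$$\mu_m=\frac1{m!}\sum_\tau\prod_{B\in\tau}(|B|-1)!\;\frac{g_c^{|B|}+g_s^{|B|}}2.$$
The exponential formula for partitions gives
$$\sum_m\mu_mz^m=\exp\sum_{l\ge1}\frac{g_c^l+g_s^l}{2l}z^l=\big[(1-g_cz)(1-g_sz)\big]^{-1/2}.$$
Thus the moments of $K_S/x$ tend to those of the arcsine law on the interval between $v_s$ and $v_c$.

To pass from $K_S$ to $H$, fix a nonreal $z$. Choose a polynomial $r$ with $|(y-z)r(y)-1|<\delta$ on that interval, and put $\Phi=\sum_Sr(K_S/x)\Psi_S$. The convergence of moments, the bound (8) and the orthogonality of the errors give
$$\limsup_{x\to0}\|(H/x-z)\Phi-\Psi\|\le\delta.$$
So $\Phi$ approximates $(H/x-z)^{-1}\Psi$, and $\langle\Psi|\Phi\rangle$ tends to the arcsine average of $r$. Letting $\delta\to0$, we find
$$\langle\Psi|(z-H/x)^{-1}|\Psi\rangle\;\to\;\frac1{\sqrt{(z-v_c)(z-v_s)}}.\tag{13}$$
The calculation for a hole is identical.

Equation (13) is the Green function $[(\omega-v_c\xi)(\omega-v_s\xi)]^{-1/2}$ of Refs. [2,3], now derived for a sphere and for the amplitude (6). If $g_c\ne g_s$, the limiting spectral measure has no atom, so no quasiparticle peak of finite weight survives.

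The Hamiltonian (5) violates momentum conservation by tangential umklapps of order $\Lambda_j$. To remove them, average $U$ over uniformly distributed offsets and over rotations of the whole construction. This gives $\bar H=H_0+\bar U$, with
$$\bar U=\Big\langle\sum_S\frac{n_{S,1}}{2\Lambda_j^{d-1}}\sum_\alpha g_\alpha\int_{\mathbf n_S\cdot\mathbf Q\in I_S}d^dQ\;\rho^\dagger_{\alpha S}(\mathbf Q)\rho_{\alpha S}(\mathbf Q)\Big\rangle_{\rm rot}.\tag{14}$$
Here $\rho_{\alpha S}(\mathbf Q)=\sum_\sigma s_{\alpha\sigma}\int d^dk\,c_\sigma^\dagger(\mathbf k-\mathbf Q)c_\sigma(\mathbf k)$, with both momenta in the box.

This Hamiltonian is exactly translation and rotation invariant, and $|0\rangle$ is again its unique ground state. The bounds (6), (7) and (10) hold uniformly for the Hamiltonians being averaged, and the vectors in (10) do not depend on which one is taken. These bounds therefore hold for $\bar H$. In particular, *the two continua (11) are unchanged*.

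Let $A(\mathbf k,\omega)$ be the electron spectral function of $\bar H$, and put $x=|\xi_{\mathbf k}|$. A random rotation places $\mathbf k$ in a tuned box with probability $1-o(1)$. By (7), (8) and (12), the mean of $A$ is $x(v_c+v_s)/2+o(x)$. Two applications of (7) bound its fourth moment by $Cx^4$.

The variance of $A$ is the squared norm of the three-excitation part of $\bar Uc^\dagger_\sigma(\mathbf k)|0\rangle$, per unit norm of the initial state. We bound it below by keeping only decays into a particle $\mathbf k_1$ and an opposite-spin pair with hole $\mathbf k_3$. Their amplitude is $(g_c-g_s)w$, where $w\ge0$ is a sum of averaged indicator functions read off from (14).

For one level $j$, the point $\mathbf k$ lies in a tuned box of that level with probability at least $1/3$. In any such box take $q\in[x/4,x/2]$ and $p_3\in[-3x/16,-x/16]$. These decays are allowed by (3). The transverse momenta for which all three products stay in the cell have measure at least $(\Lambda_j^2/2)^{d-1}$.

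Consequently $\int_{\mathcal D}w\ge cx^2\Lambda_j^{d-1}$, where $\mathcal D$ is the set of allowed $(\mathbf k_1,\mathbf k_3)$ within $C\Lambda_j$ of $\mathbf k$ and with $|\xi|\le2x$. The volume of $\mathcal D$ is at most $Cx^2\Lambda_j^{2(d-1)}$. The Schwarz inequality gives $\int w^2\ge cx^2$, and so
$$c\,(g_c-g_s)^2\,\xi_{\mathbf k}^2\;\le\;{\rm Var}\,A(\mathbf k,\cdot)\;\le\;C\,\xi_{\mathbf k}^2.\tag{15}$$
For $g_c\neq g_s$, combine (15) with the fourth-moment bound through the Paley–Zygmund inequality. A fixed fraction of the weight then lies at energies of order $x$, outside any chosen interval of length $cx$. The line does not sharpen as the Fermi surface is approached, so $\bar H$ is not a Landau liquid.

It remains to ask whether a singularity weaker than (6) could do the same. Consider any translation invariant one- and two-body interaction that annihilates $|0\rangle$. Suppose that an excitation of energy $x$ decays only into excitations of energy at most $Cx$. The model $\bar H$ has both properties. Assume in addition that
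$$|\Gamma|\le\varepsilon(R)\,R^{-(d-1)}(R/\theta)^\eta,\qquad R=\theta+E^{1/2},\tag{16}$$
with $0\le\eta<d-1$ and with $\varepsilon$ nondecreasing and tending to zero at the origin. This includes every amplitude bounded by $C\theta^{-\eta}$, and every amplitude that is $o\big((\theta+E^{1/2})^{-(d-1)}\big)$.

The variance is at most $C\int d^dk_1d^dk_2\,|\Gamma|^2$, taken over decays with $\mathbf k_3=\mathbf k_1+\mathbf k_2-\mathbf k$. The decays with $\theta\in[t,2t]$ fill a volume of at most $Cx^2t^{2(d-1)}$. For $t\ge\sqrt x$ curvature reduces this further, because
$$\xi_{\mathbf k_3}=\xi_{\mathbf k_1}+\xi_{\mathbf k_2}-\xi_{\mathbf k}+(\mathbf k_1-\mathbf k)\cdot(\mathbf k_2-\mathbf k).$$
The unit vectors along $\mathbf k,\mathbf k_1,\mathbf k_2$ must therefore obey $|(\mathbf n_1-\mathbf n)\cdot(\mathbf n_2-\mathbf n)|\le Cx$. For fixed $\mathbf n_1$, this confines $\mathbf n_2$ to a slab of width $h=Cx/|\mathbf n_1-\mathbf n|$.

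For small $t$ the slab crosses the cap of radius $Ct$ transversally, in an area at most $Ct^{d-2}\min(t,h)\le Ct^{d-3/2}\sqrt h$. For $t$ of order one the last bound also holds, since any slab meets the sphere in an area at most $C\sqrt h$. Integration over $\mathbf n_1$ and the two radii bounds the volume by $Cx^2t^{2(d-1)}\sqrt x/t$.

We sum over $t=2^l\sqrt x$, using $R\asymp\max(t,\sqrt x)$ and $t\le C$:
$$\frac{{\rm Var}\,A}{x^2}\le C\,\varepsilon(C\sqrt x)^2\sum_{l<0}2^{2l(d-1-\eta)}+C\sum_{l\ge0,\;t\le C}2^{-l}\,\varepsilon(C2^l\sqrt x)^2\;\longrightarrow\;0.\tag{17}$$
All but a vanishing part of the spectral weight thus collapses into one peak of width $o(x)$. Within this class, (15) and (17) establish the critical angular exponent $d-1$ proposed in Ref. [3]. They also fix the critical energy exponent at $(d-1)/2$.

In summary, spin-charge separation in arbitrary dimension needs neither a flat Fermi surface nor a $\delta$-function amplitude. The power law (6) produces the two continua (11) and the branch cut (13), and by (17) its exponents cannot be lowered in the class considered.

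Three questions remain. The closed form (13) has been proved only for $H$, which is not translation invariant; for $\bar H$ we have neither found the full line shape nor excluded a sharp component carrying part of the weight. The specific heat requires estimates at a finite density of excitations, which we have not attempted. Finally, the models here keep a step in the momentum distribution, as does that of Ref. [3], and coupling antipodal patches to produce anomalous exponents would be the next problem.

---

[1] P. W. Anderson, Phys. Rev. Lett. **64**, 1839 (1990); **65**, 2306 (1990).

[2] V. Meden and K. Schönhammer, Phys. Rev. B **46**, 15753 (1992); J. Voit, Phys. Rev. B **47**, 6740 (1993).

[3] K. Byczuk and J. Spałek, arXiv:cond-mat/9506094.

[4] F. D. M. Haldane, arXiv:cond-mat/0505529; A. Houghton and J. B. Marston, Phys. Rev. B **48**, 7790 (1993).

[5] H.-J. Kwon, A. Houghton and J. B. Marston, arXiv:cond-mat/9501067; W. Metzner, C. Castellani and C. Di Castro, Adv. Phys. **47**, 317 (1998).

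[6] P.-A. Bares and X.-G. Wen, Phys. Rev. B **48**, 8636 (1993); L. Bartosch and P. Kopietz, arXiv:cond-mat/9805005.

[7] J. Fröhlich and R. Götschmann, arXiv:cond-mat/9606100.

[8] D. Miserev, J. Hutchinson, H. Schoeller, J. Klinovaja and D. Loss, arXiv:2607.06430, Appendix C.

[9] D. C. Mattis, Phys. Rev. B **36**, 745 (1987); A. Luther, Phys. Rev. B **50**, 11446 (1994).

[10] J. de Woul and E. Langmann, arXiv:1011.1401; V. Mastropietro, Phys. Rev. B **77**, 195106 (2008).

[11] J. Feldman, J. Magnen, V. Rivasseau and E. Trubowitz, Helv. Phys. Acta **65**, 679 (1992); J. Feldman, H. Knörrer and E. Trubowitz, arXiv:math-ph/0209047.
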